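\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Total absolute curvature of high-distance 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The total absolute curvatures of the immersions of a closed orientable 3-manifold $M$ of Heegaard genus $g$ into Euclidean spaces have infimum $2g+2$. We show that if this infimum is attained, then there is an isotopy of $M$ exchanging the two sides of a minimal genus Heegaard splitting. It follows that the infimum is not attained, in any codimension, when the minimal genus splittings have distance at least $4$. This includes random 3-manifolds and hyperbolic homology spheres of every genus $g\geq2$. Further, if $M$ has a genus-$g$ splitting of sufficiently high distance, we show that a generic map of $M$ to $\R^N$ has a hyperplane section of genus at least $Ng$.
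\end{abstract}

\section{Introduction}
In 1957 and 1958, Chern and Lashof \cite{CL57,CL58} defined the total absolute curvature of a closed manifold immersed in Euclidean space, and bounded it below by counting critical points of height functions. The infimum over all immersions, in all codimensions, is the least number of critical points of a Morse function on the manifold. Kuiper made a systematic study of the existence problem: for which manifolds is this infimum attained? (See \cite{kui70,CR85}.) It is attained for every closed surface. It is not attained for an exotic sphere, since an immersion of total absolute curvature $2$ is a convex hypersurface. In dimension three it is attained for $S^3$, for $\R P^3$, for the product of a surface and a circle, and for Cartan's isoparametric hypersurface in $S^4$. Within a fixed isotopy class, Milnor \cite{mil50} showed in 1950 that the infimum is never attained by a knotted curve, and Kuiper and Meeks \cite{KM84} showed in 1984 that it is never attained by a knotted torus in $\R^3$, although it can be by knotted surfaces of higher genus.

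The main goal of this paper is to answer the existence question, in the negative, for most closed orientable 3-manifolds. We are not aware of a published example of a hyperbolic 3-manifold, or of a 3-dimensional homology sphere, for which the infimum was known not to be attained. Theorem \ref{mainthm} gives infinitely many, in every Heegaard genus $g\geq 2$. Some of them have a Morse function which is perfect over every field, so that homology presents no obstruction to a tight immersion, and yet they have none.

The obstruction comes from the stabilization problem for Heegaard splittings. A height function can be turned upside down by rotating the direction of projection. Hass, Thompson and Thurston \cite{HTT09} discovered that a Heegaard splitting may have to be stabilized to twice its genus before it can be turned upside down, and Johnson \cite{joh08} showed that this happens whenever the distance is high. Rotating a linear projection of the plane in order to compare two Heegaard splittings is an idea of Johnson \cite{joh09}, developed by Takao \cite{tak14}. Their maps to the plane are generic. An immersion which attains the infimum is far from generic, and perturbing it can create new critical points, so we need a version of the argument which leaves the immersion alone.

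For a generic map to $\R^N$ there is a whole sphere of directions to use, and we show in Theorem \ref{thm-generic} that the factor $2$ then becomes $N$. The proof combines the Borsuk--Ulam theorem with Johnson's notion of one sweep-out spanning another \cite{joh08,joh10}.

These results fall short of a classification of the 3-manifolds for which the infimum is attained. In particular, we do not decide the question for the Poincar\'e sphere, or for a hyperbolic manifold with a minimal genus splitting induced by an open book, since these splittings can be turned upside down. Is the infimum attained for any closed hyperbolic 3-manifold?

In section 2 we fix our terms and state the results. In section 3 we rotate a height function of an arbitrary immersion through an angle $\pi$, keeping control of the number of critical points. Section 4 uses this to prove Theorem \ref{mainthm} and its corollary. In section 5 we compare a hyperplane section with the sweep-out given by a high-distance splitting, and in section 6 we prove Theorem \ref{thm-generic}.

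\section{Preliminaries}

Throughout, $M$ is a closed, connected, orientable 3-manifold, and maps are smooth unless stated otherwise. A \emph{Heegaard splitting} of $M$ is an ordered triple $(\Sigma,V,W)$, where $V$ and $W$ are handlebodies with union $M$ which meet in their common boundary $\Sigma$. The least genus of such a surface $\Sigma$ is the \emph{Heegaard genus} $g(M)$. A \emph{stabilization} of a splitting is its connected sum with some number of copies of the genus-one splitting of $S^3$, and is determined up to isotopy by its genus. A splitting is \emph{flippable} if some isotopy of $M$ carries $V$ to $W$.

Suppose that $\Sigma$ has genus at least $2$. The \emph{curve complex} of $\Sigma$ has a vertex for each isotopy class of essential simple closed curves, and an edge for each pair of classes with disjoint representatives. A \emph{meridian} of $V$ is an essential curve on $\Sigma$ which bounds a disk in $V$. The \emph{distance} $d(\Sigma)$, defined by Hempel \cite{hem01}, is the length of a shortest edge path from a meridian of $V$ to a meridian of $W$. If $d(\Sigma)\geq3$ then $M$ is hyperbolic, by \cite{hem01} and geometrization. By the \emph{genus} of a disconnected closed orientable surface we mean the sum of the genera of its components.

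Let $h$ be a Morse function on $M$, with $c_i$ critical points of index $i$ and $\mu(h)$ in all. For a generic gradient-like vector field, the minima and the descending arcs of the index-one points form a graph. A regular neighborhood $V$ of this graph is one side of a Heegaard splitting, which we call \emph{the splitting of $h$}. The splitting of $-h$ is obtained by exchanging the two sides. Since $c_0+c_2=c_1+c_3$, the genus of the splitting of $h$ is
\begin{equation}\label{eq-genus}
c_1-c_0+1\leq\tfrac12\mu(h)-1 .
\end{equation}
Conversely, a genus-$g$ splitting comes from a function with $2g+2$ critical points. So the least value of $\mu(h)$ is $2g(M)+2$.

We use the following standard facts from Cerf theory; see \cite{joh09,lau14}. The splitting of $h$ is well defined up to isotopy, and does not change along a path of Morse functions. The birth of a pair of critical points stabilizes it once if the indices are $1$ and $2$, and otherwise leaves it unchanged.

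Given a map $\varphi:M\rightarrow\R^N$ and a nonzero $z\in\R^N$, the \emph{height function} in the direction $z$ is $h_z=z\cdot\varphi$. A \emph{hyperplane section} is a regular level set of a height function. If $\varphi$ is an immersion, then $h_z$ is Morse for almost every $z$, and the \emph{total absolute curvature} $\tau(\varphi)$ is the average of $\mu(h_z)$ over the unit sphere \cite{CL58,kui70}. Thus
\[\tau(\varphi)\geq 2g(M)+2.\]
This bound is the infimum of $\tau$, as one sees by adding to any immersion one more coordinate which is a large multiple of a Morse function with $2g(M)+2$ critical points. If equality holds, we say that $\varphi$ has \emph{minimal total absolute curvature}. An immersion is \emph{tight} if $\tau(\varphi)$ is the sum of the Betti numbers of $M$ over some field. By the Morse inequalities, a tight immersion has minimal total absolute curvature.

In analogy with Kuiper's superbridge number of a curve \cite{kui87}, let $m(\varphi)$ be the supremum of $\mu(h_z)$ over those $z$ for which $h_z$ is Morse. These $z$ form an open set on which $\mu(h_z)$ is locally constant. Therefore $\varphi$ has minimal total absolute curvature if and only if $m(\varphi)=2g(M)+2$.

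We can now state our results.

\begin{thm}\label{mainthm}
Let $M$ be a closed, connected, orientable 3-manifold.
\begin{enumerate}
\item If $M$ has an immersion of minimal total absolute curvature in some Euclidean space, then $M$ has a flippable Heegaard splitting of genus $g(M)$.
\item If $g(M)\geq2$ and every minimal genus splitting has distance at least $4$, then $M$ has no such immersion. This is the case whenever $M$ has a splitting of genus $g\geq2$ and distance greater than $2g$.
\item If $M$ has a splitting of genus $g\geq2$ and distance $d$, then every immersion $\varphi$ of $M$ has $m(\varphi)\geq\min(4g,d)+2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-examples}
Fix $g\geq2$. Each of the following is a class of hyperbolic 3-manifolds of Heegaard genus $g$ with no immersion of minimal total absolute curvature:
\begin{enumerate}
\item with probability tending to $1$ as $n\rightarrow\infty$, the manifold obtained by gluing two genus-$g$ handlebodies by a random word of length $n$ in a finite symmetric generating set of the mapping class group;
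\item infinitely many integral homology spheres;
\item infinitely many manifolds with $H_1(M;\Z)\cong\Z^g$.
\end{enumerate}
The manifolds in (3) have a Morse function which is perfect over every field, but have no tight immersion.
\end{cor}

\begin{thm}\label{thm-generic}
Let $N\geq1$ and $g\geq2$, and set $J=2(N+1)(N+2)^2+1$. Suppose that $M$ has a genus-$g$ splitting of distance greater than $(7N+6)gJ$. Then every map $\varphi$ in an open dense subset of $C^\infty(M,\R^N)$ has a hyperplane section of genus at least $Ng$, and has a Morse height function with at least $2Ng+2$ critical points.
\end{thm}

\section{Rotating a height function}

Fix an immersion $\varphi:M\rightarrow\R^N$, so that $N\geq4$. For linearly independent $a,b\in\R^N$, consider the circle of height functions
\[u_\theta=h_{a\cos\theta+b\sin\theta},\qquad u_{\theta+\pi}=-u_\theta .\]
Let $\Gamma\subset M\times S^1$ be the set of pairs $(x,\theta)$ such that $x$ is a critical point of $u_\theta$, and let $\vartheta:\Gamma\rightarrow S^1$ be the projection.

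Because $\varphi$ is an immersion, $z\mapsto d_xh_z$ maps $\R^N$ onto $T^*_xM$ for every $x$. By parametric transversality, for almost every pair $(a,b)$ the map $(x,\theta)\mapsto d_xu_\theta$ is transverse to the zero section of $T^*M$. We fix such a pair. Then $\Gamma$ is a closed 1-manifold, and $u_\theta$ is Morse exactly when $\theta$ is a regular value of $\vartheta$.

A function $u_\theta$ may still have infinitely many critical points. The next lemma shows that its degeneracies are those of a function of one variable.

\begin{lem}\label{lem-tubes}
Fix $\theta_0$, and write $u=u_{\theta_0}$ and $w=u_{\theta_0+\pi/2}$. There are finitely many disjoint tubes $I\times D^2\subset M$, with $I$ a compact interval, with the following properties. In the coordinates $(s,y)$ of each tube,
\[w=s\qquad\text{and}\qquad u=k(s)+Q(y),\]
where $Q$ is a nondegenerate quadratic form and $k'\neq0$ at the ends of $I$. Outside the tubes, $u$ has finitely many critical points, all nondegenerate.
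\end{lem}
\begin{proof}
Let $x$ be a degenerate critical point of $u$. Since $w$ is the derivative of $u_\theta$ with respect to $\theta$ at $\theta_0$, transversality says that $d_xw$ and the image of the Hessian of $u$ together span $T^*_xM$. So the kernel of the Hessian is a line $L$, and $d_xw$ is nonzero on $L$. The tangent line to $\Gamma$ at $(x,\theta_0)$ is $L\times\{0\}$. It follows that
\begin{itemize}
\item[(i)] $w$ has nonzero derivative along $\Gamma$, and
\item[(ii)] the restriction of $u$ to the level surface of $w$ through $x$ has a nondegenerate critical point at $x$.
\end{itemize}
At any point of $\Gamma$ with $|\theta-\theta_0|<\pi/2$ we have $du=-\tan(\theta-\theta_0)\,dw$. Hence (i) and (ii) continue to hold at all nearby points of $\Gamma$.

Let $K$ be a component of $\vartheta^{-1}(\theta_0)$ which contains a degenerate critical point. Either $K$ is a single point, or none of its points is isolated. In both cases every point of $K$ is degenerate. By (i), $K$ is not a circle, so it is a point or an arc. It therefore has arbitrarily small arc neighborhoods in $\Gamma$ whose endpoints are not in $\vartheta^{-1}(\theta_0)$. The degenerate critical points form a compact set, so we can cover them by the interiors of finitely many such arcs, on each of which $|\theta-\theta_0|<\pi/2$ and (i) and (ii) hold. By (i) again, these arcs do not cover a circle of $\Gamma$. After merging those which overlap, we may assume they are disjoint.

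If $(x,\theta)$ and $(x,\theta')$ both lie in $\Gamma$ and $0<|\theta-\theta'|<\pi$, then $d_xw=0$. So our arcs project to disjoint embedded arcs in $M$, and these miss the remaining critical points of $u$. The remaining critical points form a compact set and are nondegenerate, so there are finitely many.

Each arc is parametrized by $s=w$ and is transverse to the level surfaces of $w$. By (ii), the Morse lemma with the parameter $s$ gives the required coordinates on a thin tube around it. The endpoints of the arc are not critical for $u$, so $k'\neq0$ there.
\end{proof}

\begin{dfn}
A path of functions on $M$ is \emph{$m$-bounded} if its members are Morse functions with at most $m$ critical points, except at finitely many times, at each of which there is a single birth or death.
\end{dfn}

\begin{lem}\label{lem-local}
Every $\theta_0\in S^1$ has a neighborhood such that, for any two regular values $\theta,\theta'$ in it, $u_\theta$ and $u_{\theta'}$ are joined by an $m$-bounded path with $m=\max(\mu(u_\theta),\mu(u_{\theta'}))$.
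\end{lem}
\begin{proof}
We use the notation of Lemma \ref{lem-tubes}. For $\theta$ near $\theta_0$, the function $u_\theta$ is a positive multiple of $u+tw$ with $t=\tan(\theta-\theta_0)$, so we may work with the functions $u+tw$. We describe the construction in one tube, and carry it out in all of them.

Choose an interval $I'$ in the interior of $I$ whose own interior contains all the zeros of $k'$. Choose a cutoff function $\chi$, supported in the interior of the tube, which is equal to $1$ near $I'\times\{0\}$. Consider functions of the form
\[U=u+tw+\chi(s,y)\,p(s).\]
Away from the region where $\chi=1$, and away from small neighborhoods of the critical points outside the tubes, $|du|$ is bounded below. So there is an $\epsilon>0$ with the following property. If $|t|<\epsilon$, $|p'|<3\epsilon$, and $p$ vanishes at the left end of $I$, then $U$ has one nondegenerate critical point near each critical point of $u$ outside the tubes, and its other critical points are the points $(s,0)$ with $s\in I'$ at which
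\[q(s)=k'(s)+t+p'(s)\]
vanishes. Simple zeros of $q$ are nondegenerate critical points of $U$, and the generic creation or cancellation of two zeros of $q$ is a birth or death.

Cover the zeros of $k'$ by the interiors of finitely many disjoint compact intervals $I_j\subset I'$ on which $|k'|<\epsilon/2$. Choose $\delta<\epsilon/2$ so that $|k'|>\delta>0$ on the part of $I'$ outside these interiors. Call a pair $(t,q)$ \emph{admissible} if $|t|<\delta$, if $|q|<\epsilon$ on each $I_j$, and if $q-k'-t$ is supported in the interiors of the $I_j$. An admissible pair determines $p$, with $|p'|<3\epsilon$, and so determines a function $U$ as above. The admissible pairs form a convex set. The signs of $q$ at the ends of $I_j$ are the same for all of them, and $q$ has no zeros in $I'$ outside the $I_j$.

Suppose that $|t|<\delta$ and that $u+tw$ is Morse. Then $(t,k'+t)$ is admissible and $q=k'+t$ has only simple zeros. If $q$ has two consecutive zeros $s_1<s_2$ in some $I_j$, we cancel them as follows. First deform $q$ near $[s_1,s_2]$, without changing its sign anywhere and keeping the zeros simple, until it is a small multiple of $(s-s_1)(s_2-s)$ on that interval. Then add a growing multiple, of the opposite sign, of a bump function equal to $1$ on $[s_1,s_2]$. This can be done through admissible pairs, and produces a single death. Repeating, we reach an admissible pair for which $q$ has no zero in $I_j$ if the signs at the ends of $I_j$ agree, and exactly one simple zero if they differ. Call such a pair \emph{reduced}.

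Any two reduced pairs are joined through reduced pairs. Indeed, after composing $q$ with an isotopy supported in the interiors of the $I_j$, we may assume that the two functions have the same zeros. They then have the same sign everywhere, and we can interpolate linearly.

Now given two regular values near $\theta_0$, reduce the first function, move to the reduction of the second, and run the reduction of the second backwards. The number of critical points first decreases, then stays constant, and then increases.
\end{proof}

\begin{lem}\label{lem-flip}
If $\varphi$ is an immersion of $M$ and $m=m(\varphi)$ is finite, then $M$ has a flippable Heegaard splitting of genus $\frac12m-1$.
\end{lem}
\begin{proof}
By Sard's theorem the regular values of $\vartheta$ are dense. By compactness, we can choose regular values $\theta_1<\theta_2<\dots<\theta_n=\theta_1+\pi$ so that consecutive ones lie in a common neighborhood given by Lemma \ref{lem-local}. This gives an $m$-bounded path from $u_{\theta_1}$ to $-u_{\theta_1}$.

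By \eqref{eq-genus}, the splitting of each Morse function on this path has genus at most $\frac12m-1$. Stabilize all of them to exactly this genus. Since the original splittings change only by isotopy, stabilization and destabilization along the path, the stabilized splittings are all isotopic. The last of them is the first with its sides exchanged.
\end{proof}

\section{Flipping minimal genus splittings}

We need three known results about high-distance splittings. In each, $(\Sigma,V,W)$ is a splitting of $M$ of genus $g\geq2$.

\begin{thm}[Scharlemann--Tomova \cite{ST06}]\label{thm-st}
Every Heegaard surface of $M$ of genus less than $\frac12d(\Sigma)$ is isotopic to $\Sigma$ or to a stabilization of $\Sigma$.
\end{thm}

\begin{thm}[Johnson \cite{joh10b}]\label{thm-mcg}
If $d(\Sigma)>3$, then a diffeomorphism of $M$ which preserves $V$ and is isotopic to the identity is isotopic to the identity through diffeomorphisms which preserve $V$.
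\end{thm}

\begin{thm}[Johnson \cite{joh08}]\label{thm-flipgenus}
Every flippable stabilization of $\Sigma$ has genus at least $\min\left(2g,\frac12d(\Sigma)\right)$.
\end{thm}

We record a consequence of the second of these.

\begin{lem}\label{lem-noflip}
A splitting of genus at least $2$ and distance at least $4$ is not flippable.
\end{lem}
\begin{proof}
Suppose that $\sigma$ is a diffeomorphism isotopic to the identity with $\sigma(V)=W$. Applying Theorem \ref{thm-mcg} to $\sigma^2$ shows that the square of $\sigma|_\Sigma$ is isotopic to the identity of $\Sigma$. By Nielsen's realization theorem for cyclic groups, we may isotope $\sigma$, preserving $\Sigma$, so that $\sigma|_\Sigma$ is an involution.

Define $\rho$ to be $\sigma$ on $V$ and $\sigma^{-1}$ on $W$. Then $\rho$ is a nontrivial involution of $M$. The two maps $\rho,\sigma:W\rightarrow V$ agree on $\Sigma$. They are homotopic relative to $\Sigma$, because $W$ is built from $\Sigma$ by attaching cells of dimensions $2$ and $3$, and $V$ is aspherical. Thus $\rho$ is homotopic to the identity.

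However, $M$ is hyperbolic. By a theorem of Borel \cite{CR72}, a finite group acting effectively on a closed aspherical manifold with centerless fundamental group injects into the outer automorphism group of that group. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
An immersion of minimal total absolute curvature has $m(\varphi)=2g(M)+2$, so (1) follows from Lemma \ref{lem-flip}.

The first statement of (2) follows from (1) and Lemma \ref{lem-noflip}. If $\Sigma$ has genus $g\geq2$ and $d(\Sigma)>2g$, then by Theorem \ref{thm-st} it is the only Heegaard surface of genus at most $g$, up to isotopy. Its distance is greater than $4$, and this gives the second statement.

For (3), we may assume that $m(\varphi)$ is finite. By Lemma \ref{lem-flip} there is a flippable splitting of genus $G=\frac12m(\varphi)-1$. If $G<\frac12d$, then by Theorem \ref{thm-st} this splitting is $\Sigma$ or a stabilization of $\Sigma$, and Theorem \ref{thm-flipgenus} applies to it. In either case $G\geq\min(2g,\frac12d)$.
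\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-examples}]
It is enough to find genus-$g$ splittings of each kind with distance greater than $2g$. The manifolds are then hyperbolic of Heegaard genus $g$, and Theorem \ref{mainthm} applies. By Theorem \ref{thm-st}, different distances above $2g$ give different manifolds.

For (1), Maher \cite{mah10} proved that the distance of such a random splitting grows linearly in $n$, with probability tending to $1$. For (2), Lubotzky, Maher and Wu \cite{LMW16} construct genus-$g$ splittings of homology spheres with arbitrarily large distance.

For (3), let $V$ be a genus-$g$ handlebody, and let $\Lambda$ be the closure of its set of meridians in the space of projective measured laminations on $\partial V$. Masur \cite{mas86} showed that $\Lambda$ is nowhere dense. Let $\psi_0$ be a pseudo-Anosov map acting trivially on $H_1(\partial V;\Z)$, as constructed by Thurston \cite{thu88}. Choose a pseudo-Anosov map $\alpha$ whose attracting lamination is outside $\Lambda$ and whose repelling lamination is not fixed by $\psi_0$. For large $j$, both invariant laminations of $\psi=\alpha^j\psi_0\alpha^{-j}$ are outside $\Lambda$. By a theorem of Hempel \cite{hem01}, the splittings obtained by gluing two copies of $V$ by the powers of $\psi$ then have unbounded distance. Since $\psi$ acts trivially on homology, these manifolds have $H_1\cong\Z^g$. Their Betti numbers over any field add up to $2g+2$, which proves the last statement.
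\end{proof}

\section{Sweep-outs and hyperplane sections}

For the rest of the paper, $(\Sigma,V,W)$ is a splitting of genus $g\geq2$. The complement in $M$ of a spine of $V$ and a spine of $W$ is a product $\Sigma\times(0,1)$. We write $\Sigma_s=\Sigma\times\{s\}$, and we write $V_s$ and $W_s$ for the handlebodies on either side of $\Sigma_s$. As $s\rightarrow0$ the handlebodies $V_s$ shrink to the spine of $V$, and as $s\rightarrow1$ the $W_s$ shrink to the spine of $W$. We use the product structure to regard curves on any $\Sigma_s$ as curves on $\Sigma$.

The following is a form of Johnson's ``mostly above'' and ``mostly below'' \cite{joh08,joh10}.

\begin{dfn}
Let $u$ be a function on $M$. The level $\Sigma_s$ is \emph{positive} for $u$ if $\Sigma_s\cap\{u\leq0\}$ is contained in the interior of a disk in $\Sigma_s$. It is \emph{negative} for $u$ if it is positive for $-u$.
\end{dfn}

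Both conditions are open in $(u,s)$. No level is both positive and negative, since the complement of a disk in $\Sigma$ contains an essential curve. If $0$ is a regular value of $u|_{\Sigma_s}$ and the zero set contains no essential curve, then $\Sigma_s$ is either positive or negative.

We will repeatedly use the following operation. Suppose that a closed orientable surface $Z$ is transverse to $\Sigma_s$. \emph{Surgering $Z$ at $\Sigma_s$} means cutting $Z$ along an innermost inessential curve of $Z\cap\Sigma_s$, capping off with two parallel copies of the disk it bounds in $\Sigma_s$, and repeating until no inessential curves remain. This does not increase the genus of $Z$, and it leaves the essential curves of $Z\cap\Sigma_s$ unchanged.

\begin{lem}\label{lem-alternate}
Suppose that $s_0<s_1<\dots<s_N$, and that the levels $\Sigma_{s_i}$ are alternately positive and negative for $u$. Then $u$ has a regular level set of genus at least $Ng$.
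\end{lem}
\begin{proof}
Choose a small $t$ which is a regular value of $u$ and of its restriction to each $\Sigma_{s_i}$, and let $Z=u^{-1}(t)$. The levels keep their signs for $u-t$. So $Z\cap\Sigma_{s_i}$ lies in a disk $D_i\subset\Sigma_{s_i}$, and if we choose $p_i\in\Sigma_{s_i}\setminus D_i$, then $p_i$ and $p_{i+1}$ lie on opposite sides of $Z$.

Surger $Z$ at every $\Sigma_{s_i}$. The result $Z'$ is disjoint from these levels, and it differs from $Z$ by the boundary of a mod $2$ chain lying close to the disks $D_i$. Hence an arc in $\Sigma\times[s_i,s_{i+1}]$ from $p_i$ to $p_{i+1}$ meets some component of $Z'$ an odd number of times. That component lies in $\Sigma\times(s_i,s_{i+1})$ and projects to $\Sigma$ with odd degree, so its genus is at least $g$. There is such a component for each of the $N$ values of $i$.
\end{proof}

To apply this to a family of functions, we must know that each member has some level which is positive or negative. In a family with many parameters, we cannot ask that every member be in general position with respect to the levels. We ask for something weaker.

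\begin{dfn}\label{dfn-tame}
A function $u$ on $M$ is \emph{$N$-tame} if
\begin{enumerate}
\item $u$ has finitely many critical points on $u^{-1}(0)$;
\item for each $s$, the function $u|_{\Sigma_s}$ has at most $N+1$ critical points on its zero set;
\item for each $s$, the $(N+2)$-jet of $u|_{\Sigma_s}$ is nowhere zero;
\item $u$ has finitely many zeros on the two spines.
\end{enumerate}
\end{dfn}

Given $\varphi:M\rightarrow\R^N$ and $x=(x_0,\dots,x_N)\in S^N$, let
\[u_x=x_0+x_1\varphi_1+\dots+x_N\varphi_N .\]

\begin{lem}\label{lem-tame}
For a dense set of $\varphi\in C^\infty(M,\R^N)$, every $u_x$ is $N$-tame.
\end{lem}
\begin{proof}
If $x=(\pm1,0,\dots,0)$, then $u_x$ has no zeros. For any other fixed $x$, the vanishing of $c$ partial derivatives of $u_x$ (of order zero or more, at given distinct points) imposes $c$ independent affine conditions on the multijet of $\varphi$. Letting $x$ vary gives a semialgebraic set of multijets of codimension at least $c-N$. By the multijet transversality theorem \cite{GG73}, a residual set of maps $\varphi$ avoids this set whenever $c-N$ exceeds the dimension $e$ of the space of configurations of points. We apply this four times.

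For $N+1$ critical zeros in $M$, we have $c=4(N+1)$ and $e=3(N+1)$. For $N+2$ critical zeros of the restriction to a single level, $c=3(N+2)$ and $e=2(N+2)+1$. For a vanishing $(N+2)$-jet along a level, $c=\frac12(N+3)(N+4)$ and $e=3$. For a vanishing $(N+1)$-jet along a closed edge of a spine, $c=N+2$ and $e=1$. In each case $c-N>e$. The last case shows that the zeros of $u_x$ on each closed edge are isolated, and so finite in number.
\end{proof}

For an $N$-tame function $u$, call $s$ \emph{regular} if $0$ is a regular value of $u|_{\Sigma_s}$. By (1) and Sard's theorem, the regular values of $s$ are dense. For regular $s$, let $C_s$ be the set of isotopy classes of essential curves in $\Sigma_s\cap u^{-1}(0)$. Recall that $J=2(N+1)(N+2)^2+1$.

\begin{lem}\label{lem-jump}
Let $u$ be $N$-tame. Every $s_0\in(0,1)$ has a neighborhood such that, for any regular $s,s'$ in it, any $c\in C_s$ and $c'\in C_{s'}$ are within distance $J$ in the curve complex.
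\end{lem}
\begin{proof}
Let $v=u|_{\Sigma_{s_0}}$. By (3), near each critical zero of $v$ there are coordinates $(\xi,\eta)$ in which $v(0,\eta)$ vanishes to some order $r\leq N+2$ at $\eta=0$. Choose a small box $|\xi|\leq\xi_0$, $|\eta|\leq\eta_0$ such that $\partial_\eta^rv\neq0$ on the box, $v\neq0$ on the two sides $\eta=\pm\eta_0$, and the zero set of $v$ is transverse to the other two sides. By Rolle's theorem, the zero set meets the boundary of the box in at most $2r$ points. By (2) there are at most $N+1$ boxes, and we may take them to be disjoint.

For $s$ near $s_0$, the zero set of $u|_{\Sigma_s}$ outside the boxes is a small perturbation of the zero set of $v$. So $c$ and $c'$ have representatives which are disjoint outside the boxes, and each of which meets each box in at most $N+2$ arcs. After an isotopy inside the boxes, an arc of $c$ meets an arc of $c'$ at most once. Thus the intersection number $i(c,c')$ is at most $(N+1)(N+2)^2$. The distance from $c$ to $c'$ is at most $2i(c,c')+1$, by \cite[Lemma 2.1]{MM99}.
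\end{proof}

The counting argument in the next proof follows Hartshorn \cite{har02} and Bachman and Schleimer \cite{BS05}, with Lemma \ref{lem-jump} taking the place of general position.

\begin{lem}\label{lem-cover}
Let $u$ be $N$-tame, and suppose that every regular level set of $u$ has genus at most $G$. If no level $\Sigma_s$ is positive or negative for $u$, then $d(\Sigma)\leq(7G+6g)J$.
\end{lem}
\begin{proof}
By hypothesis, $C_s$ is nonempty for every regular $s$. By (4), for small $s$ the zeros of $u$ in $V_s$ lie in a union of disjoint balls inside $V_{1/2}$. Each curve of $C_s$ is then null-homotopic in $V_{1/2}$, hence in $V_s$, and so is a meridian of $V$ by Dehn's lemma. Likewise, for $s$ close to $1$ the set $C_s$ consists of meridians of $W$.

By Lemma \ref{lem-jump} and compactness, there are regular values $s_0<\dots<s_n$ with the following properties, where $C_i=C_{s_i}$. The set $C_0$ consists of meridians of $V$, the set $C_n$ consists of meridians of $W$, and every curve of $C_i$ is within distance $J$ of every curve of $C_{i+1}$. Let $a$ be the largest index for which $C_a$ contains a meridian of $V$. Let $b\geq a$ be the smallest index for which $C_b$ contains a meridian of $W$. If $b\leq a+1$ then $d(\Sigma)\leq J$, so assume $b\geq a+2$. For $a<i<b$, the set $C_i$ contains no meridian of either handlebody.

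Choose a regular value $t$ of $u$ so small that $u^{-1}(t)$ is transverse to every $\Sigma_{s_i}$ and meets it in the same curves as $u^{-1}(0)$, up to isotopy. Surger $u^{-1}(t)$ at the levels $\Sigma_{s_i}$ with $a<i<b$, discard the components which miss these levels, and call the result $Z$. It has genus at most $G$.

Cut $Z$ along its curves of intersection with these levels. Each piece lies in $V_{s_{a+1}}$, in $W_{s_{b-1}}$, or in a product $\Sigma\times[s_i,s_{i+1}]$. No piece is a disk, because its boundary would be either a meridian or an inessential curve. So every piece has $\chi\leq0$, and $Z$ has no sphere components. Therefore $Z$ has at most $G$ components, and the sum of $-\chi$ over all pieces is at most $2G$. A piece with $\chi<0$ has at most $-3\chi$ boundary curves. Hence at most $6G$ curves lie on pieces with $\chi<0$.

An annular piece lying in a product has its two boundary curves isotopic in $\Sigma$. Start at any of the curves and cross such annuli for as long as possible. We arrive at a curve on a piece with $\chi<0$, or at a curve in $\Sigma_{s_{a+1}}$ or $\Sigma_{s_{b-1}}$, or else we go all the way around a torus component of $Z$. Each $C_i$ has at most $3g-3$ elements, so
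\[|C_{a+1}\cup\dots\cup C_{b-1}|\leq6G+2(3g-3)+G .\]

Now choose one curve from each of $C_a,\dots,C_b$, taking meridians at the two ends. Consecutive curves are within distance $J$. After shortening the sequence so that no class is repeated, it has at most $7G+6g-5$ steps.
\end{proof}

\section{Sections of large genus}

It remains to find one member of the family $u_x$ whose levels alternate in sign. This is a form of Ky Fan's lemma \cite{fan52}, and we derive it from the Borsuk--Ulam theorem by the method of Hobby and Rice \cite{HR65}.

\begin{lem}\label{lem-bu}
Suppose that for every $x\in S^N$ some level is positive or negative for $u_x$. Then there are $x\in S^N$ and $s_0<\dots<s_N$ such that the levels $\Sigma_{s_i}$ are alternately positive and negative for $u_x$.
\end{lem}
\begin{proof}
The set $P$ of pairs $(x,s)$ such that $\Sigma_s$ is positive for $u_x$ is open in $S^N\times(0,1)$. Let $\rho(x,s)$ be the distance from $(x,s)$ to the complement of $P$ in $S^N\times[0,1]$, and let
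\[\lambda(x,s)=\rho(x,s)-\rho(-x,s).\]
Since $u_{-x}=-u_x$, the continuous function $\lambda$ is positive exactly when $\Sigma_s$ is positive for $u_x$, and negative exactly when $\Sigma_s$ is negative. The map
\[x\longmapsto\left(\int_0^1s^j\lambda(x,s)\,ds\right)_{j=0}^{N-1}\]
is an odd map from $S^N$ to $\R^N$, so by the Borsuk--Ulam theorem it vanishes at some $x$.

For this $x$, the function $\lambda(x,\cdot)$ is orthogonal to all polynomials of degree less than $N$, and by hypothesis it is not identically zero. If it changed sign fewer than $N$ times, there would be a nonzero polynomial $q$ of degree less than $N$ with $q(s)\lambda(x,s)\geq0$ for all $s$. The integral of this product would be positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Let $\varphi$ be as in Lemma \ref{lem-tame}, and suppose that all of its hyperplane sections have genus less than $Ng$. Every nonempty regular level set of a function $u_x$ is a hyperplane section. Since $d(\Sigma)>(7Ng+6g)J$, Lemma \ref{lem-cover} shows that each $u_x$ has a positive or a negative level. Lemmas \ref{lem-bu} and \ref{lem-alternate} then produce a hyperplane section of genus at least $Ng$, a contradiction. So $\varphi$ has such a section.

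A regular level set persists under small perturbations of the function. After perturbing $\varphi$ slightly, we may therefore assume that the section is a level set of a Morse height function $h$. The existence of such an $h$ is an open condition on $\varphi$, and we have shown that it holds on a dense set.

Finally, as we move up through the levels of $h$, the genus can increase only at a critical point of index $1$, and there by at most one. So $h$ has at least $Ng$ critical points of index $1$. Applying this to $-h$, it has at least $Ng$ of index $2$. Counting a minimum and a maximum as well gives $\mu(h)\geq2Ng+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS05} D. Bachman and S. Schleimer, \emph{Distance and bridge position}, Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem{CR85} T. E. Cecil and P. J. Ryan, \emph{Tight and taut immersions of manifolds}, Research Notes in Mathematics 107, Pitman, 1985.

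\bibitem{CL57} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. \textbf{79} (1957), 306--318.

\bibitem{CL58} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds. II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem{CR72} P. E. Conner and F. Raymond, \emph{Manifolds with few periodic homeomorphisms}, Proceedings of the Second Conference on Compact Transformation Groups, Part II, Lecture Notes in Math. 299, Springer, 1972, 1--75.

\bibitem{fan52} K. Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. \textbf{56} (1952), 431--437.

\bibitem{GG73} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{har02} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

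\bibitem{HTT09} J. Hass, A. Thompson and W. Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. \textbf{13} (2009), 2029--2050.

\bibitem{hem01} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{HR65} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

\bibitem{joh08} J. Johnson, \emph{Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422.

\bibitem{joh09} J. Johnson, \emph{Stable functions and common stabilizations of Heegaard splittings}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3747--3765.

\bibitem{joh10} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. \textbf{3} (2010), 668--690.

\bibitem{joh10b} J. Johnson, \emph{Mapping class groups of medium distance Heegaard splittings}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4529--4535.

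\bibitem{kui70} N. H. Kuiper, \emph{Minimal total absolute curvature for immersions}, Invent. Math. \textbf{10} (1970), 209--238.

\bibitem{kui87} N. H. Kuiper, \emph{A new knot invariant}, Math. Ann. \textbf{278} (1987), 193--209.

\bibitem{KM84} N. H. Kuiper and W. H. Meeks III, \emph{Total curvature for knotted surfaces}, Invent. Math. \textbf{77} (1984), 25--69.

\bibitem{lau14} F. Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 197--221.

\bibitem{LMW16} A. Lubotzky, J. Maher and C. Wu, \emph{Random methods in 3-manifold theory}, Proc. Steklov Inst. Math. \textbf{292} (2016), 118--142.

\bibitem{mah10} J. Maher, \emph{Random Heegaard splittings}, J. Topol. \textbf{3} (2010), 997--1025.

\bibitem{mas86} H. Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 99--116.

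\bibitem{MM99} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{mil50} J. Milnor, \emph{On the total curvature of knots}, Ann. of Math. \textbf{52} (1950), 248--257.

\bibitem{ST06} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\bibitem{tak14} K. Takao, \emph{Heegaard splittings and singularities of the product map of Morse functions}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2209--2226.

\bibitem{thu88} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\end{thebibliography}
\end{document}
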